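\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title[Menichi's morphism via Pontryagin commutators]
{\bf Menichi's Batalin-Vilkovisky algebra morphism via Pontryagin commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an action of a topological monoid $G$, admitting a homotopy
inverse, on a closed oriented smooth manifold $M$. When $H_*(\Omega G)$
has no torsion, Menichi has shown that $H_*(\Omega G)\otimes\HH_*(M)$ is a
Batalin-Vilkovisky algebra and that the F\'elix-Thomas map to $\HH_*(LM)$
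preserves this structure. We give a short elementary proof. It needs no
classifying space, and it uses neither Getzler's theorem on double loop
spaces nor the Batalin-Vilkovisky relation of Chas and Sullivan. The main
point is that two loops in $G$ with disjoint supports commute.
\end{abstract}
\maketitle

\section{Introduction}
Homology means singular homology with coefficients in a fixed principal
ideal domain $\Bbbk$.

Write $S^1=\mathbb{R}/\mathbb{Z}$ and $LX=\mathrm{map}(S^1,X)$. Rotating a
loop $l$ by $s\in S^1$ gives the loop $l_s:t\mapsto l(t+s)$. The cross
product with $[S^1]$, followed by the map $(s,l)\mapsto l_s$, defines an
operator $\Delta$ of degree $+1$ on $H_*(LX)$. For a closed oriented smooth
manifold $M$ of dimension $d$, the loop product and $\Delta$ make
$\HH_*(LM):=H_{*+d}(LM)$ into the Batalin-Vilkovisky algebra of Chas and
Sullivan~\cite{CS}. We denote by $\HH_*(M):=H_{*+d}(M)$ the intersection
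algebra.

Now let a topological monoid $G$, with unit $e$, act continuously on $M$.
F\'elix and Thomas~\cite{FT} introduced the map
$$
\Theta:\Omega G\times M\rightarrow LM,\qquad \Theta(w,m)(t)=w(t)m,
$$
and showed that it is multiplicative in homology. When $G$ has a homotopy
inverse $g\mapsto g^{-1}$, Menichi~\cite[Section 3]{Menichi} lifted the
rotation of loops to the source of $\Theta$ as follows. Up to homotopy,
exactly one map $r:LG\rightarrow\Omega G$ becomes homotopic to
$l\mapsto l\,l(0)^{-1}$ when viewed as a map into $LG$
(Lemma~\ref{splitting}). Put
$$
\rho:S^1\times\Omega G\times M\rightarrow\Omega G\times M,\qquad
\rho(s,w,m)=(r(w_s),w(s)m).
$$
If $H_*(\Omega G)$ is torsion free, the cross product identifies
$H_*(\Omega G)\otimes\HH_*(M)$ with $H_{*+d}(\Omega G\times M)$, and we
obtain on this tensor product the operator
\begin{equation}\label{defB}
B(z):=\rho_*([S^1]\times z).
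\end{equation}
Our purpose is to give a simpler proof of the main theorem
of~\cite{Menichi}.

\begin{theorem}[Menichi {\cite[Theorem 3 and Section 4]{Menichi}}]\label{main}
Suppose that a topological monoid $G$ acts on a closed oriented smooth
manifold $M$, that $G$ admits a homotopy inverse, and that $H_*(\Omega G)$
has no torsion. Then the operator~\eqref{defB} makes the tensor product of
algebras $H_*(\Omega G)\otimes\HH_*(M)$ into a Batalin-Vilkovisky algebra,
and
$$
\Theta_*:H_*(\Omega G)\otimes\HH_*(M)\rightarrow\HH_*(LM)
$$
is a morphism of Batalin-Vilkovisky algebras.
\end{theorem}

The original proof, the only one known to us in this generality, imports
the Batalin-Vilkovisky relation from two other theorems. It first
transfers Getzler's theorem~\cite{Getzler} from $\Omega^2BG$ to $\Omega G$,
which requires a comparison of circle actions. It then tensors with the
Chas-Sullivan algebra, twists the result by a self-equivalence of
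$\Omega G\times LM$, and restricts to $\Omega G\times M$.

We prove the relation directly, and all these steps disappear. The relation
says that the triple commutators $[[[B,a],b],c]$ of $B$ with multiplication
operators vanish. It suffices to take $a$, $b$ and $c$ in the two tensor
factors, and then two of them lie in the same factor. So no mixed bracket
has to be computed. The factor $\HH_*(M)$ is settled by the commutativity
of cap products. The factor $H_*(\Omega G)$ is settled by the inclusion
$$
[\Delta H_*(\Omega G),H_*(\Omega G)]\subset H_*(\Omega G)
$$
in the Pontryagin algebra $H_*(LG)$, which one sees by cutting the circle
into two arcs (Proposition~\ref{arcs}).

\begin{remark}
The work closest in method is that of Tamanoi. He observed that $\Delta$ is
a derivation of $H_*(LG)$ for a Lie group
$G$~\cite[Proposition 3-3]{TamanoiStiefel}, and used this to compute the
loop homology of special unitary groups. Lemma~\ref{cap} is his formula
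relating $\Delta$ and cap products~\cite[Theorem A]{TamanoiCap}, stated
there for $LM$. Hepworth~\cite{Hepworth} determined $B$ when $G=M$ is any
compact Lie group. The view of $B$ as an operator of order two is due to
Koszul~\cite{Koszul}; for the double commutators, see
also~\cite{KS} and~\cite[Section 5]{MenichiVdB}. Our proof of
Proposition~\ref{arcs} adds a rotation parameter to the Eckmann-Hilton
argument, and the device of cutting the circle of rotations into arcs goes
back to~\cite{CS}. Two standard ingredients, Proposition~\ref{product} and
Lemma~\ref{splitting}, are shared with~\cite{Menichi}. We include their
proofs to keep the paper self-contained.
\end{remark}

The sections are arranged as follows.

{\bf Section 2:} The Batalin-Vilkovisky relation on an algebra generated by
two subalgebras is reduced to one condition for each of them.

{\bf Section 3:} We study $\Delta$ on the Pontryagin algebra $H_*(LG)$.

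{\bf Section 4:} We recognize $B$ as the operator $\Delta\otimes 1$ on
$H_*(LG)\otimes_{H_*(G)}\HH_*(M)$ and deduce Theorem~\ref{main}.

{\bf Section 5:} This appendix constructs the map $r$.

\section{Batalin-Vilkovisky algebras and commutators}
Algebras are unital and elements are homogeneous. Square brackets denote
the graded commutator $[P,Q]=PQ-(-1)^{|P||Q|}QP$. In a commutator of
operators, an element of an algebra stands for left multiplication by that
element.

\begin{definition}
A commutative graded algebra $R$ with a linear operator $B$ of degree $+1$
is a {\it Batalin-Vilkovisky algebra} if $B^2=0$ and, for all $a,b,c\in R$,
\begin{multline}\label{seven}
B(abc)=B(ab)c+(-1)^{|a|}aB(bc)+(-1)^{(|a|-1)|b|}bB(ac)\\
-(Ba)bc-(-1)^{|a|}a(Bb)c-(-1)^{|a|+|b|}ab(Bc).
\end{multline}
A {\it morphism} is a morphism of graded algebras commuting with the
operators.
\end{definition}

\begin{lemma}\label{criterion}
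Let $R$ be a commutative graded algebra generated by two graded subalgebras
$R_1$ and $R_2$. Let $B$ be an operator of degree $+1$ on $R$ with
$B(1)=0$. Suppose that $[[B,a],b]$ is multiplication by an element of $R$
whenever $a$ and $b$ belong to the same $R_i$. Then $B$
satisfies~\eqref{seven}.
\end{lemma}

\begin{proof}
Set $T(a,b,c)=[[[B,a],b],c]$. Multiplication operators commute in the
graded sense, so by the Jacobi identity, permuting $a,b,c$ changes $T$ only
by a sign. Among three elements of $R_1\cup R_2$, two belong to the same
$R_i$. Putting these two first, we see that $T$ vanishes on
$(R_1\cup R_2)^3$. For any homogeneous operator $P$, the elements $c$ with
$[P,c]=0$ span a subalgebra. Applying this to each variable in turn gives
$T=0$ on $R^3$.

The equation $T(a,b,c)(1)=0$ reads $[[B,a],b](c)=[[B,a],b](1)\,c$. This
is~\eqref{seven}, because
\begin{align*}
[[B,a],b](c)&=B(abc)-(-1)^{|a|}aB(bc)\\
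&\qquad-(-1)^{(|a|-1)|b|}bB(ac)+(-1)^{|a|+|b|}ab(Bc),\\
[[B,a],b](1)&=B(ab)-(Ba)b-(-1)^{|a|}a(Bb).\qedhere
\end{align*}
\end{proof}

\section{The circle action on the free loops of a monoid}
Under pointwise multiplication, $LG$ is a topological monoid. It contains
as submonoids $\Omega G$ and the space $G$ of constant loops. Both are
retracts of $LG$ up to homotopy (Lemma~\ref{splitting}), so we regard
$H_*(\Omega G)$ and $H_*(G)$ as subalgebras of the Pontryagin algebra
$H_*(LG)$. By the Eckmann-Hilton argument, the product of $H_*(\Omega G)$
is graded commutative and agrees with the one induced by concatenation.

\begin{lemma}[Compare with {\cite[Proposition 3-3]{TamanoiStiefel}}]\label{derivation}
The operator $\Delta$ is a derivation of $H_*(LG)$. It vanishes on $H_*(G)$
and satisfies $\Delta^2=0$.
\end{lemma}

\begin{proof}
We have $(ll')_s=l_sl'_s$, and the diagonal of $S^1$ sends $[S^1]$ to
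$[S^1]\times[\mathrm{pt}]+[\mathrm{pt}]\times[S^1]$. Hence $\Delta$ is a
derivation. It vanishes on $H_*(G)$ since rotation fixes constant loops.
Finally $\Delta^2=0$, since $(l_s)_{s'}=l_{s+s'}$ and $H_2(S^1)=0$.
\end{proof}

\begin{proposition}\label{arcs}
For $a,b\in H_*(\Omega G)$, the commutator $[\Delta a,b]\in H_*(LG)$
belongs to $H_*(\Omega G)$.
\end{proposition}

\begin{proof}
Consider the two subspaces of $\Omega G$
$$
U=\{u\mid u=e\text{ on }[\tfrac13,1]\},\qquad
V=\{v\mid v=e\text{ on }[0,\tfrac13]\cup[\tfrac23,1]\}.
$$
Reparametrization deforms $\Omega G$ into $U$, and also into $V$. So
$a\times b$ is represented by a singular cycle $z$ of $U\times V$. Define
$F,F':S^1\times U\times V\rightarrow LG$ by
$$
F(s,u,v)=u_sv,\qquad F'(s,u,v)=vu_s.
$$
These maps send $[S^1]\times a\times b$ to $(\Delta a)b$ and to
$(-1)^{(|a|+1)|b|}b(\Delta a)$ respectively. Therefore $[\Delta a,b]$ is
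the class of the cycle
$$
(F_\#-F'_\#)(c_1\times z)+(F_\#-F'_\#)(c_2\times z),
$$
where $c_1$ and $c_2$ are the arcs $[0,\frac13]$ and $[\frac13,1]$, viewed
as singular $1$-simplices of $S^1$.

$\bullet$ Let $s\in[0,\frac13]$. For $t\in[\frac13,\frac23]$ we have
$u_s(t)=u(t+s)=e$, and for all other $t$ we have $v(t)=e$. Thus
$u_sv=vu_s$, and the first summand is zero.

$\bullet$ Let $s\in[\frac13,1]$. Then $u_s(0)=u(s)=e$, so $u_sv$ and $vu_s$
are based loops. Thus the second summand is a chain of $\Omega G$.

The cycle therefore lies in $\Omega G$.
\end{proof}

\section{The Batalin-Vilkovisky algebra $H_*(\Omega G)\otimes\HH_*(M)$}
We keep the hypotheses of Theorem~\ref{main} and write
$$
E=\Omega G\times M,\qquad R=H_*(\Omega G)\otimes\HH_*(M)=H_{*+d}(E).
$$
For elements of $\HH_*(M)$, $\HH_*(LM)$ and $R$, the symbol $|\cdot|$ is
the shifted degree. Cap products follow the Koszul rule, as
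in~\cite[VII.12]{Dold}: $(\xi\cup\eta)\cap z=\xi\cap(\eta\cap z)$, and
$$
(\xi\times\eta)\cap(y\times z)=(-1)^{pq}(\xi\cap y)\times(\eta\cap z)
\quad\text{for $\eta\in H^p$ and $y\in H_q$.}
$$
The intersection product satisfies $(\xi\cap[M])\,y=\xi\cap y$.

We first dispose of the products. The statement is that of F\'elix and
Thomas~\cite{FT}, and the argument is the naturality argument
of~\cite{GS} and~\cite[Section 4]{Menichi}.

\begin{proposition}\label{product}
The map $\Theta_*:R\rightarrow\HH_*(LM)$ is a morphism of algebras.
\end{proposition}

\begin{proof}
We recall the definition of the loop product~\cite{CJ}, with the signs
of~\cite[Section 3]{TamanoiCap}. Let $Y\rightarrow M$ be a fibration, let
$D=Y\times_MY\subset Y^2$, and let $\mu:D\rightarrow Y$ be a map over $M$.
Pull back to $Y^2$ a tubular neighbourhood of the diagonal of $M^2$ and its
Thom class, obtaining $N$ and $\tau$. Let $\delta_!$ be the composite
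$$
H_*(Y^2)\rightarrow H_*(Y^2,Y^2\setminus D)\cong H_*(N,N\setminus D)
\xrightarrow{\tau\cap}H_{*-d}(N)\cong H_{*-d}(D),
$$
and put $z\cdot z'=(-1)^{d|z|}\mu_*\delta_!(z\times z')$ on $H_{*+d}(Y)$.
For $Y=M$ this is the intersection product. For $Y=LM$, with $\mu$ the
concatenation $*$, it is the loop product. For $Y=E$ we concatenate in
$\Omega G$. Here $\delta_!$ only involves the two factors $M$, so
\begin{align*}
(a\times x)\cdot(b\times y)
&=(-1)^{d(|a|+|x|)+(|x|+d)|b|+d(|a|+|b|)}\,ab\times\delta_!(x\times y)\\
&=(-1)^{|x||b|}\,ab\times xy,
\end{align*}
which is the product of $R$.

Every arrow in $\delta_!$ is natural for maps over $M$. The map $\Theta$ is
such a map, and $\Theta(v*w,m)=\Theta(v,m)*\Theta(w,m)$. Hence $\Theta_*$
is multiplicative. It sends $1\otimes[M]$ to the fundamental class of the
constant loops, which is the unit.
\end{proof}

We turn to the operator. The action of $G$ makes $\HH_*(M)$ a left
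$H_*(G)$-module. By Lemma~\ref{derivation},
$\Delta(\lambda k)=(\Delta\lambda)k$ for $\lambda\in H_*(LG)$ and
$k\in H_*(G)$. So $\Delta\otimes1$ is well defined on
$H_*(LG)\otimes_{H_*(G)}\HH_*(M)$.

\begin{proposition}\label{induced}
The inclusion $\Omega G\subset LG$ induces an isomorphism of left
$H_*(\Omega G)$-modules
$$
R\xrightarrow{\ \cong\ }H_*(LG)\otimes_{H_*(G)}\HH_*(M),
$$
under which $B$ corresponds to $\Delta\otimes1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{splitting} and the K\"unneth theorem, multiplication
$H_*(\Omega G)\otimes H_*(G)\rightarrow H_*(LG)$ is bijective. Tensoring
over $H_*(G)$ with $\HH_*(M)$ gives the isomorphism, whose inverse is
$ak\otimes x\mapsto a\otimes kx$. This inverse is induced by
$$
q:LG\times M\rightarrow E,\qquad q(l,m)=(r(l),l(0)m),
$$
since $(w,g,m)\mapsto q(wg,m)$ is homotopic to $(w,g,m)\mapsto(w,gm)$ by
Lemma~\ref{splitting}. Now $\rho(s,w,m)=q(w_s,m)$, so
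$B(a\otimes x)=q_*(\Delta a\times x)$, as claimed.
\end{proof}

\begin{lemma}[Compare with {\cite[Theorem A]{TamanoiCap}}]\label{cap}
For each $\eta\in H^n(E)$, there is a class $\eta'\in H^{n-1}(E)$ such that
$[B,\eta\cap-]=\eta'\cap-$.
\end{lemma}

\begin{proof}
Let $\theta\in H^1(S^1)$ be dual to $[S^1]$. As $\rho(0,-)$ is homotopic to
the identity of $E$, we can write
$\rho^*\eta=1\times\eta+\theta\times\eta'$. By naturality of the cap
product,
$$
\eta\cap Bz=\rho_*\bigl(\rho^*\eta\cap([S^1]\times z)\bigr)
=(-1)^nB(\eta\cap z)+(-1)^{n-1}\eta'\cap z.
$$
Hence $B(\eta\cap z)-(-1)^n\eta\cap Bz=\eta'\cap z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We identify $R$ with $H_*(LG)\otimes_{H_*(G)}\HH_*(M)$ and $B$ with
$\Delta\otimes1$ by Proposition~\ref{induced}. Then $H_*(LG)$ acts on $R$
from the left, and $a\in H_*(\Omega G)$ acts as multiplication by
$a\otimes[M]$. Lemma~\ref{derivation} gives
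$$
B^2=0,\qquad B(1)=0,\qquad
[B,\lambda]=\Delta\lambda\quad\text{for }\lambda\in H_*(LG).
$$
We check the hypothesis of Lemma~\ref{criterion} on the two factors of $R$.

$\bullet$ For $a,b\in H_*(\Omega G)$, we have
\begin{equation}\label{double}
[[B,a],b]=[\Delta a,b].
\end{equation}
By Proposition~\ref{arcs}, this operator is multiplication by an element of
$H_*(\Omega G)$.

$\bullet$ By Poincar\'e duality, any $x\in\HH_*(M)$ is of the form
$\xi\cap[M]$, and multiplication by $1\otimes x$ is the cap product with
$1\times\xi\in H^*(E)$. By Lemma~\ref{cap}, $[B,x]$ is again a cap product.
Cap products commute in the graded sense, so $[[B,x],y]=0$ for
$x,y\in\HH_*(M)$.

Therefore $R$ is a Batalin-Vilkovisky algebra.

Finally, extend $\Theta$ to $LG\times M$ by the same formula
$\Theta(l,m)(t)=l(t)m$. Since $\Theta(lg,m)=\Theta(l,gm)$, the rule
$\lambda\otimes x\mapsto\Theta_*(\lambda\times x)$ is well defined on
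$H_*(LG)\otimes_{H_*(G)}\HH_*(M)$, and it is the map $\Theta_*$ of the
theorem. Since $\Theta(l_s,m)=\Theta(l,m)_s$, we have
$\Theta_*\circ(\Delta\otimes1)=\Delta\circ\Theta_*$. Together with
Proposition~\ref{product}, this shows that $\Theta_*$ is a morphism of
Batalin-Vilkovisky algebras.
\end{proof}

The proof also computes the bracket
$\{a,b\}=(-1)^{|a|}\bigl(B(ab)-(Ba)b-(-1)^{|a|}a(Bb)\bigr)$ on
$H_*(\Omega G)$.

\begin{corollary}\label{point}
The operator $r_*\circ\Delta$ makes $H_*(\Omega G)$ into a
Batalin-Vilkovisky algebra, with bracket $\{a,b\}=(-1)^{|a|}[\Delta a,b]$.
The map $a\mapsto\Theta_*(a\otimes[M])$ is a morphism of Batalin-Vilkovisky
algebras from $H_*(\Omega G)$ to $\HH_*(LM)$.
\end{corollary}

\begin{proof}
For the first assertion, take $M$ to be a point and
evaluate~\eqref{double} on $1$. For the second, let $G_0$ be the path
component of $e$. Since $(r(w_s),w(s))\in\Omega G\times G_0$, we can write
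$\Delta a=\sum a_ik_i$ with $a_i\in H_*(\Omega G)$ and $k_i\in H_*(G_0)$.
For degree reasons $k_i[M]=\varepsilon(k_i)[M]$, where $\varepsilon$ is the
augmentation. So
$$
B(a\otimes[M])=\sum\varepsilon(k_i)a_i\otimes[M]=(r_*\Delta a)\otimes[M],
$$
and we conclude by Theorem~\ref{main}.
\end{proof}

\begin{remark}
In~\cite[Section 3]{Menichi}, the Batalin-Vilkovisky algebra of
Corollary~\ref{point} is identified with Getzler's $H_*(\Omega^2BG)$. With
that identification, the morphism of the corollary is Menichi's morphism
from double loop spaces to free loops. The identification is not part of
Theorem~\ref{main} and has not been used here.
\end{remark}

\section{Splitting the free loops up to homotopy}
This appendix proves the standard splitting behind the definition of $B$.
For a topological group it is immediate, with $r(l)=l\,l(0)^{-1}$. A more
general version is given in~\cite[Section 8]{Menichi}. By a homotopy
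inverse we mean a continuous map $g\mapsto g^{-1}$ such that
$g\mapsto gg^{-1}$ and $g\mapsto g^{-1}g$ are homotopic to the constant
map $e$.

\begin{lemma}\label{splitting}
Suppose that the topological monoid $G$ has a homotopy inverse, and let
$j:\Omega G\hookrightarrow LG$ be the inclusion. There is a map
$r:LG\rightarrow\Omega G$, unique up to homotopy, such that $j\circ r$ is
homotopic to $l\mapsto l\,l(0)^{-1}$. Moreover, $(w,g)\mapsto wg$ and
$l\mapsto(r(l),l(0))$ are inverse homotopy equivalences between
$\Omega G\times G$ and $LG$. In particular $r\circ j\simeq\mathrm{id}$.
\end{lemma}

\begin{proof}
Choose paths $h_g$ from $e$ to $gg^{-1}$, depending continuously on $g$,
and set
$$
r(l)=h_{l(0)}*\bigl(l\,l(0)^{-1}\bigr)*\overline{h_{l(0)}},
$$
where the bar reverses a path. Shrinking the two outer paths deforms
$j\circ r$ into $l\mapsto l\,l(0)^{-1}$. Hence $l\mapsto r(l)\,l(0)$ is
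homotopic to $l\mapsto l\,l(0)^{-1}l(0)$, and so to the identity. In the
other direction, the based loops
$$
h_g|_{[0,t]}*\bigl(w\,h_g(t)\bigr)*\overline{h_g|_{[0,t]}},
\qquad 0\leq t\leq1,
$$
connect a fixed reparametrization of $w$ to $r(wg)$, continuously in
$(w,g)$. As $(wg)(0)=g$, the two maps are homotopy inverses. Taking $g=e$
gives $r\circ j\simeq\mathrm{id}$. Finally, if $j\circ r'\simeq j\circ r$,
then composing with $r$ gives $r'\simeq r$.
\end{proof}

\end{document}
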